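\documentclass[reqno]{amsart}

\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumerate,xcolor}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defin}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\symS}{\mathfrak{S}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Alt}[2]{\mathcal A_{#2}^{(#1)}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
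\newcommand{\up}{^{\uparrow}}
\newcommand{\down}{^{\downarrow}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Promotion and rotation in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In 2020, P.~Alexandersson, S.~Pfannerer, M.~Rubey \& J.~Uhlin deduced
  from a character estimate that promotion on $\gl_r$-alternating
  tableaux is isomorphic to rotation on some set of permutations. They
  left open the construction of the bijection, and of a rotation
  invariant analogue of the Robinson--Schensted shape.

  We construct such a bijection for every $r$ by local rules. More
  generally, for every tensor product of irreducible rational
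  representations of $\GL_r$ we identify promotion with rotation on an
  explicit set of chord diagrams. The rank enters only as a bound on the
  size of crossings. The same diagrams give a basis of the invariant
  tensors.

  Finally, we construct a rotation invariant statistic which is
  equidistributed with the Robinson--Schensted shape, by following the
  eigenvalues of a family of matrices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give an explicit bijection which turns promotion into rotation of
chord diagrams, for all highest weights of the general linear group
$\GL_r$ and all ranks $r$.

The invariants in a tensor product of representations are counted by
the highest weight words of weight zero in the corresponding crystal.
B.~Westbury~\cite{Westbury} extended Sch\"utzenberger's promotion to
these words. He and B.~Fontaine \& J.~Kamnitzer~\cite{FK} related it to
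the rotation of tensor positions, using canonical bases and the
geometric Satake correspondence respectively, and thereby generalized
the cyclic sieving theorem of B.~Rhoades~\cite{Rhoades}.
S.~Pfannerer, M.~Rubey \& B.~Westbury~\cite[Sec.~2]{PRW} posed as their
main problem to find sets of chord diagrams, and bijections to them,
under which promotion becomes rotation.

For the $n$-th tensor power of the adjoint representation $\gl_r$, the
words are J.~Stembridge's alternating tableaux~\cite{Stembridge}, whose
set we denote by $\Alt{r}{n}$. The bijection of~\cite{PRW} solves the
problem for $r\geq n-1$ and for $r\leq 2$. For the remaining ranks,
P.~Alexandersson, S.~Pfannerer, M.~Rubey \& J.~Uhlin~\cite{APRU} proved
that a solution exists, with sets of permutations that increase with
$r$. Their proof compares characters, and produces neither the sets nor
the bijections.

In this case our answer is as follows. Lift $\sigma\in\symS_n$ to the
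map $\tilde\sigma\colon\setZ\to\setZ$ which agrees with $\sigma$ modulo
$n$ and satisfies $i<\tilde\sigma(i)\leq i+n$. Let $\cro(\sigma)$ be the
largest $k$ for which there are integers
\begin{equation}\label{eq:permCrossing}
  i_1<\dots<i_k<\tilde\sigma(i_1)<\dots<\tilde\sigma(i_k).
\end{equation}
We construct a bijection
\[
  \Alt{r}{n}\longrightarrow\{\sigma\in\symS_n:\cro(\sigma)\leq r\}
\]
which carries promotion to conjugation by the long cycle, see
Corollary~\ref{cor:alternating}.

This is a special case of Theorem~\ref{thm:main}, which treats any
tensor product of copies of the vector representation $V$ and its dual.
Theorem~\ref{thm:weights} extends it to
$V_{\lambda^1}\otimes\dots\otimes V_{\lambda^d}$ for arbitrary dominant
weights. The diagrams then satisfy a tableau condition at each tensor
factor, which does not involve $r$, and contain no $(r+1)$-crossing. By
Theorem~\ref{thm:basis}, the contractions described by these diagrams
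form a basis of the invariants which is compatible with rotation.

Our main tool is a pair of crystal morphisms which exchange or cancel
adjacent letters coming from $V$ and $V^*$. We first move all letters of
$V^*$ to the right, then move them back to the left, and record which
pairs cancel. The second pass is S.~Fomin's description of the inverse
Robinson--Schensted correspondence. Such exchanges are familiar from
insertion algorithms for rational representations, see
\cite{Stembridge,Kwon}, and building diagrams by local rules on words
follows the growth algorithms for webs in~\cite{KK,GPPSS}. What we add
is that the result of the two passes is independent of where the circle
is cut, and a description of all results.

The existence proof in~\cite{APRU} rests on a second object which is not
constructed there: a rotation invariant map $\st$ from $\symS_n$ to
partitions that takes the value $\lambda$ exactly $|\SYT(\lambda)|^2$
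times. We define such a map in Theorem~\ref{thm:statistic}, and show
that rotation on its fibres has the squared fake degree
$f^\lambda(q)^2$ as cyclic sieving polynomial. This construction is
analytic, and independent of the rest of the paper.

\subsection{Outline of the paper}

Section~\ref{sec:words} collects the facts on crystals and promotion
that we need. We define the bijection in Section~\ref{sec:diagrams} and
prove the main theorem in Section~\ref{sec:main}.
Section~\ref{sec:weights} treats arbitrary highest weights, and
Section~\ref{sec:basis} the basis of invariant tensors. In
Section~\ref{sec:permutations} we return to alternating tableaux and
construct the statistic.

\section{Invariant words and promotion}\label{sec:words}

This section fixes our conventions for crystals, for which we refer to
D.~Bump \& A.~Schilling~\cite{BS}, and introduces the local moves.

Fix $r\geq1$ and let $V=\setC^r$. A \defin{word} is a finite sequence of
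the letters $1,\dots,r$ and $\bar1,\dots,\bar r$. The weight of $i$ is
the $i$-th unit vector of $\setZ^r$, the weight of $\bar\imath$ is its
negative, and $\wt(u)$ is the sum of the weights of the letters of $u$.
A weight is \defin{dominant} if its entries weakly decrease. The
\defin{signature} of a word has a $+$ for each unbarred letter and a $-$
for each barred letter.

For $1\leq i<r$, write an opening bracket under each $i$ and
$\overline{i+1}$, write a closing bracket under each $i+1$ and
$\bar\imath$, and match brackets as usual. The operator $e_i$ acts at the
rightmost unmatched closing bracket, by $i+1\mapsto i$ or
$\bar\imath\mapsto\overline{i+1}$. Its partial inverse $f_i$ acts at the
leftmost unmatched opening bracket. The words of a given signature then
form the crystal of the tensor product which has a factor $V$ for each
$+$ and a factor $V^*$ for each $-$.

We write $u\sim v$ if $u$ and $v$ lie in the same connected component. A
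word is \defin{highest} if no $e_i$ applies to it, \defin{lowest} if no
$f_i$ applies, and \defin{invariant} if it is highest of weight zero. The
component of $u$ contains a unique highest word $u\up$ and a unique
lowest word $u\down$, and their weights are reverses of each other. The
bracket rule gives the following three facts.
\begin{enumerate}[(C1)]
\item A word is highest if and only if all its prefixes have dominant
  weight.
\item If $w\sim w'$, and $u$ and $u'$ are the factors of $w$ and $w'$ in
  the same interval of positions, then $u\sim u'$.
\item A word $vu$ is invariant if and only if $v$ is highest, $u$ is
  lowest and $\wt(v)+\wt(u)=0$.
\end{enumerate}

\begin{definition}[\cite{Westbury,PRW}]\label{def:promotion}
  Let $vu$ be an invariant word. Its \defin{promotion past $v$} is the
  invariant word $u\up v\down$. We write $\pr$ for promotion past the
  first letter.
\end{definition}

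This is the crystal commutor of A.~Henriques \&
J.~Kamnitzer~\cite{HK}, restricted to invariant words.
Table~\ref{tab:known} lists cases in which it has been identified with
rotation of diagrams. In arbitrary rank, C.~Gaetz, O.~Pechenik,
S.~Pfannerer, J.~Striker \& J.~Swanson~\cite{GPPSSperm} encode promotion
as rotation of tuples of permutations, but do not characterize the
tuples which occur.

\begin{table}[!ht]
  \centering\small
  \begin{tabular}{llll}
    \toprule
    Group & Tensor factors & Diagrams & Reference\\
    \midrule
    $\SL_2$, $\SL_3$ & $V$, $V^*$ & matchings, webs & \cite{PPR,Patrias}\\
    $\SL_4$ & fundamental & hourglass plabic graphs & \cite{GPPSS}\\
    $\Sp_{2r}$ & vector & $(r+1)$-noncrossing matchings & \cite{PRW}\\
    $\GL_r$ & $\gl_r^{\otimes n}$, $r\leq2$ or $r\geq n-1$ & permutations & \cite{PRW}\\
    $\GL_r$ & arbitrary & standard diagrams & Theorem~\ref{thm:weights}\\
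    \bottomrule
  \end{tabular}
  \medskip
  \caption{Some diagrammatic models for promotion.}\label{tab:known}
\end{table}

The \defin{mirror image} $u^\dagger$ is obtained by reversing $u$ and
interchanging $i$ and $\bar\imath$ for all $i$. This operation exchanges
$e_i$ and $f_i$, so $(u\up)^\dagger=(u^\dagger)\down$. Together with
(C3) this gives
\begin{equation}\label{eq:mirror}
  \pr\big((\pr w)^\dagger\big)=w^\dagger
\end{equation}
for every non-empty invariant word $w$. In particular, $\pr$ is a
bijection.

\begin{definition}
  A \defin{forward move} replaces two adjacent letters of signature $-+$
  according to
  \[
    \bar\imath\,j\to j\,\bar\imath\quad(i\neq j),\qquad
    \bar\imath\,i\to(i+1)\,\overline{i+1}\quad(i<r),\qquad
    \bar r\,r\to\emptyset.
  \]
  A \defin{backward move} replaces two adjacent letters of signature
  $+-$ according to
  \[
    j\,\bar\imath\to\bar\imath\,j\quad(i\neq j),\qquad
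    (i+1)\,\overline{i+1}\to\bar\imath\,i\quad(i<r),\qquad
    1\,\bar1\to\emptyset.
  \]
  In the third case of either list we say that the move \defin{cancels}.
\end{definition}

\begin{lemma}\label{lem:moves}
  Let $m$ be the forward or backward move at a fixed position, defined on
  the words of a fixed signature. Then $m$ is injective, preserves
  weights, and commutes with all $e_i$ and $f_i$, one side being defined
  if and only if the other is.

  Hence $m(u\up)=m(u)\up$, a word $u$ is invariant if and only if $m(u)$
  is, and whether $m$ cancels depends only on the component of $u$.
\end{lemma}
\begin{proof}
  By the tensor product rule it suffices to consider words of length two.
  The forward move is a bijection from the words of signature $-+$ other
  than $\bar rr$ to the words of signature $+-$ other than $1\bar1$, and
  the backward move is its inverse. The two excluded words and the empty
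  word are invariant.

  Fix $i$. The forward move sends the $f_i$-string
  \[
    \overline{i+1}\;i\to\bar\imath\;i\to\bar\imath\;(i+1)
    \qquad\text{to}\qquad
    i\;\overline{i+1}\to(i+1)\;\overline{i+1}\to(i+1)\;\bar\imath,
  \]
  which is again an $f_i$-string. On words with exactly one bracket it
  transposes the two letters, which commutes with $e_i$ and $f_i$. Neither
  operator applies to any other word of these signatures.
\end{proof}

We call a word \defin{positive} if the weights of all its prefixes are
partitions, that is, dominant with nonnegative last entry.

\begin{lemma}\label{lem:positive}
  Backward moves preserve positivity.
\end{lemma}
\begin{proof}
  The new word is highest by Lemma~\ref{lem:moves}. The only possible new
  prefix weight is the one between the two new letters. Its last entry
  equals that of the preceding prefix weight, unless the move is
  $j\,\bar r\to\bar r\,j$ with $j\neq r$. In that case it equals the last
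  entry of the following prefix weight.
\end{proof}

\section{Chord diagrams and the sorting map}\label{sec:diagrams}

We now attach a diagram to each invariant word. It is convenient to
unroll the circle.

\begin{definition}
  Take a signature of length $N=2n$ with $n$ signs of each kind, and
  extend it periodically from $\{1,\dots,N\}$ to $\setZ$. A
  \defin{periodic matching} $D$ is a bijection $a\mapsto b$ from the
  positions with sign $-$ to those with sign $+$ which commutes with
  translation by $N$ and satisfies $a<b$. We regard $D$ as a set of
  intervals $[a,b]$, called \defin{arcs}, with \defin{start} $a$ and
  \defin{end} $b$. It is a \defin{diagram} if $b-a<N$ for all arcs.

  A \defin{$k$-crossing} consists of arcs $[a_1,b_1],\dots,[a_k,b_k]$ with
  \[
    a_1<\dots<a_k<b_1<\dots<b_k,
  \]
  and $\cro(D)$ is the largest size of a crossing in $D$.
\end{definition}

Reducing modulo $N$, a diagram is the same as a chord diagram on $N$
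points in which each chord joins a $-$ to a $+$. The \defin{rotation}
$\rot D$ is the translate of $D$ by $-1$, and $D^\dagger$ is the image of
$D$ under $x\mapsto N+1-x$. Both preserve $\cro$. The \defin{total length}
of $D$ is the sum of $b-a$ over the arcs with $1\leq a\leq N$. We call the
elements of $\frac12+N\setZ$ \defin{base points}.

\begin{definition}\label{def:Phi}
  Let $w$ be an invariant word of length $N$. Label each letter by its
  position. In a move which does not cancel, the new barred letter
  inherits the label of the old barred letter, and likewise for the
  unbarred letters.
  \begin{description}
  \item[First pass] Apply forward moves as long as possible. When a barred
    letter labeled $a$ cancels an unbarred letter labeled $b$, record the
    arc $[a,b]$.
  \item[Second pass] Apply backward moves as long as possible. When a
    barred letter labeled $a$ cancels an unbarred letter labeled $b$,
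    record the arc $[a,b+N]$.
  \end{description}
  The \defin{sorting map} $\Phi=\Phi_r$ sends $w$ to the set of recorded
  arcs and their translates by multiples of $N$.
\end{definition}

An \defin{inversion} is a barred letter together with an unbarred letter
to its right. A forward move lowers the number of inversions, and a
backward move lowers the number of pairs in the opposite order, so both
passes terminate. Two moves available at the same time involve disjoint
letters and commute. By the diamond lemma, $\Phi(w)$ is independent of the
order of the moves.

Call a word or a diagram \defin{sorted} if its signature has the form
$+\dots+-\dots-$. The first pass ends with a sorted invariant word. Such a
word is positive, because the last entry of its prefix weights first
rises weakly and then falls weakly to zero. By Lemma~\ref{lem:positive},
the second pass ends with a positive word of weight zero in which the
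barred letters come first. This is the empty word. Therefore $\Phi(w)$ is a
periodic matching with the signature of $w$. The arcs of the first pass
contain no base point, and those of the second pass contain exactly one.

\begin{example}\label{ex:running}
  Let $r=3$ and $w=1\,\bar3\,2\,\bar3\,3\,\bar2\,3\,\bar1$. With labels as
  subscripts, the first pass is
  \[
    1_1\bar3_2 2_3\bar3_4 3_5\bar2_6 3_7\bar1_8
    \;\to\;1_1\bar3_2 2_3\bar2_6 3_7\bar1_8
    \;\to\;1_1 2_3\bar3_2 3_7\bar2_6\bar1_8
    \;\to\;1_1 2_3\bar2_6\bar1_8,
  \]
  and records $[4,5]$ and $[2,7]$. The second pass leads to
  $1_1\bar1_6 1_3\bar1_8$, and then records $[6,9]$ and $[8,11]$.
\end{example}

The prefix weights of a sorted invariant word form two saturated chains
in Young's lattice from $\emptyset$ to a common partition with at most $r$
rows. In terms of prefix weights, the backward moves are precisely
S.~Fomin's backward local rules, and a cancellation is a cross in the
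growth diagram. Thus the following is classical.

\begin{proposition}[{see \cite[Sec.~7.13 and~7.23]{Stanley}}]\label{prop:RS}
  The map $\Phi$ is a bijection from sorted invariant words of length
  $N=2n$ to sorted diagrams $D$ of period $N$ with $\cro(D)\leq r$.

  If $\Phi(w)$ has the arcs $[a_b,N+b]$ for $1\leq b\leq n$, then the
  $b$-th letter of $w$ is the row containing $b$ in the
  Robinson--Schensted recording tableau of $(-a_1,\dots,-a_n)$.
\end{proposition}

Indeed, the permutation in the growth diagram is $b\mapsto N+1-a_b$. Its
decreasing subsequences are the crossings of $D$, and by Schensted's
theorem the length of the longest one is the number of rows of its shape.

We also need forward moves on periodic matchings. A \defin{valley} is an
integer $j$ such that the positions $j$ and $j+1$ have the signs $-$ and
$+$. It is \defin{inner} if $1\leq j<N$. For an inner valley $j$, let $m_jw$
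be the result of the forward move at positions $j$ and $j+1$ of the word
$w$, and define $m_jD$ as follows. If $[j,j+1]$ is an arc of $D$, delete it
and its translates, and renumber the remaining positions so that those in
$\{1,\dots,N\}$ become $1,\dots,N-2$. Otherwise, move the start at $j$ to
$j+1$ and the end at $j+1$ to $j$, and do the same in every period.

\begin{lemma}\label{lem:diagramMoves}
  Let $j$ be an inner valley of a signature.
  \begin{enumerate}[\upshape(a)]
  \item The map $m_j$ is injective on periodic matchings of this signature.
  \item If $D$ is a diagram, then $m_jD$ is a diagram of smaller total
    length, and $\cro(m_jD)\leq\cro(D)$.
  \item Up to renumbering, the moves at two different inner valleys
    commute, and neither affects whether the other deletes an arc.
  \item Every invariant word $w$ of this signature satisfies
    $\Phi(m_jw)=m_j\Phi(w)$.
  \end{enumerate}
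\end{lemma}
\begin{proof}
  The period of $m_jD$ tells which of the two operations was performed,
  and each can be undone. This proves (a). A move deletes or shortens arcs,
  and preserves the order among the starts and the order among the ends. A
  start which precedes an end after the move also preceded it before. This
  proves (b). Part (c) holds because different valleys occupy disjoint
  positions.

  For (d), begin the first pass with the move at $j$. If it cancels, then
  $[j,j+1]$ is an arc of $\Phi(w)$, and the rest of the computation is that
  of $\Phi(m_jw)$ up to renumbering. If not, the two letters have passed
  each other and cannot cancel each other in the first pass. So $[j,j+1]$
  is not an arc, and the rest of the computation is that of $\Phi(m_jw)$
  with the labels $j$ and $j+1$ exchanged.
\end{proof}

Finally, both lists of moves are closed under taking mirror images. Hence
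\begin{equation}\label{eq:PhiMirror}
  \Phi(w^\dagger)=\Phi(w)^\dagger.
\end{equation}

\section{Promotion and rotation}\label{sec:main}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
  For every $r\geq1$ and every signature, $\Phi_r$ is a bijection from the
  invariant words of this signature to the diagrams $D$ of this signature
  with $\cro(D)\leq r$. It satisfies
  \[
    \Phi_r\circ\pr=\rot\circ\,\Phi_r.
  \]
\end{theorem}

\begin{example}\label{ex:running2}
  For the word $w$ in Example~\ref{ex:running} we have
  $\pr^2w=1\,\bar3\,3\,\bar3\,2\,\bar2\,3\,\bar1$. The sorting map gives
  the arcs $[2,3]$, $[4,7]$, $[6,9]$ and $[8,13]$. Up to translation by
  $8$, these are the arcs of $\Phi(w)$ shifted by $-2$.
\end{example}

We prove equivariance first, as an identity of periodic matchings, by
reducing it to sorted words. Equivariance then allows us to move the base
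point, and this determines the image.

\subsection{Sorted words}

\begin{lemma}\label{lem:sorted}
  If $w$ is a non-empty sorted invariant word, then
  $\Phi(\pr w)=\rot\Phi(w)$.
\end{lemma}
\begin{proof}
  Write $w=1u$, so that $\pr w=u\up r$. We label the letters of both $u$
  and $u\up$ by $2,\dots,N$, and the final letter of $\pr w$ by $N+1$. With
  these labels, we must show that $w$ and $\pr w$ record the same arcs.

  The word $u\up$ is highest and sorted, and has weight $(0,\dots,0,-1)$.
  The last entry of its prefix weights first rises weakly and then falls
  weakly to $-1$. Hence
  \[
    u\up=s\,\bar r\,t,
  \]
  where $s$ is positive, $\wt(s)_r=0$, and $t$ consists of barred letters
  other than $\bar r$. Let $p$ be the label of the displayed $\bar r$. In
  the first pass for $\pr w$, the final $r$ passes through $t$ without
  changing it and cancels the letter labeled $p$. This leaves the sorted
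  invariant word $st$. So $\pr w$ records the arc $[p,N+1]$, and an arc
  $[a,b+N]$ for each pair of labels which backward moves cancel in $st$.

  Now apply backward moves to $u\up$ as long as possible. We claim that the
  word always has the form $s'\,\bar r\,t'$, where the displayed letter is
  labeled $p$, the word $s'$ is positive, $\wt(s')_r=0$, and the labeled
  word $s't'$ arises from $st$ by backward moves with the same
  cancellations. Moves within $s'$ or $t'$ preserve this, by
  Lemma~\ref{lem:positive}. Since $s'$ is positive and $\wt(s')_r=0$, the
  word $s'$ does not end in $r$. So the only other possible move is
  $j\,\bar r\to\bar r\,j$ with $j\neq r$. It leaves $s't'$ unchanged and
  preserves the other properties too, which proves the claim.

  At the end the barred letters come first. The same then holds in $s't'$,
  which is therefore the outcome of the second pass for $st$, and is empty.
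  Thus all labels of $u\up$ except $p$ cancel, in the same pairs as in $st$.

  By Lemma~\ref{lem:moves}, the moves at the same sequence of positions
  cancel the same pairs of labels in $u$. The first pass for $w$ is empty,
  and we may begin its second pass with these moves. Only the labels $1$
  and $p$ remain, and they give the arc $[p,N+1]$.
\end{proof}

\subsection{Arbitrary signatures}

\begin{proposition}\label{prop:equivariance}
  Every non-empty invariant word $w$ satisfies $\Phi(\pr w)=\rot\Phi(w)$.
\end{proposition}
\begin{proof}
  We use induction on the number of inversions. Write $w=xu$, where $x$ is
  a letter, and suppose first that $w$ has an inner valley $j\geq2$. By
  Lemma~\ref{lem:moves},
  \[
    \pr(m_jw)=(m_{j-1}u)\up\,x\down=m_{j-1}(\pr w).
  \]
  Lemma~\ref{lem:diagramMoves}(d) and the induction hypothesis give
  \[
    m_{j-1}\Phi(\pr w)=\Phi(\pr m_jw)=\rot m_j\Phi(w)=m_{j-1}\rot\Phi(w),
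  \]
  and we conclude by Lemma~\ref{lem:diagramMoves}(a).

  Otherwise $u$ is sorted, so $w$ or $\pr w$ is sorted. The first case is
  Lemma~\ref{lem:sorted}. In the second case we apply that lemma to the
  sorted word $(\pr w)^\dagger$. By \eqref{eq:mirror} and
  \eqref{eq:PhiMirror} it yields
  $\Phi(w)^\dagger=\rot\big(\Phi(\pr w)^\dagger\big)$. Reflecting both
  sides gives $\Phi(w)=\rot^{-1}\Phi(\pr w)$.
\end{proof}

\subsection{The image of the sorting map}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We consider all signatures at once. By
  Proposition~\ref{prop:equivariance}, the image of $\Phi$ is closed under
  $\rot$ and its inverse.

  \textbf{The image consists of diagrams.} No arc has length $N$, because
  its endpoints have different signs. An arc of greater length would
  contain two base points after a suitable rotation. But an arc of
  $\Phi(w)$ contains at most one.

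  \textbf{The bound on crossings.} The arcs of a crossing have a
  half-integer in common. After a rotation we may assume that it is a base
  point, so that all these arcs come from the second pass. Let $w'$ be the
  word left by the first pass. That pass preserves the order among the
  barred labels and among the unbarred labels. So we obtain a crossing of
  the same size in $\Phi(w')$, and this size is at most $r$ by
  Proposition~\ref{prop:RS}.

  \textbf{Injectivity.} Let $\Phi(w)=\Phi(w')$. The two words have the same
  signature. If it is sorted, Proposition~\ref{prop:RS} applies. Otherwise
  there is an inner valley $j$, and $\Phi(m_jw)=\Phi(m_jw')$. By induction
  on the number of inversions $m_jw=m_jw'$, and so $w=w'$.

  \textbf{Surjectivity.} Let $D$ be a non-empty diagram with
  $\cro(D)\leq r$. We use induction on the total length, and are free to
  rotate $D$. If $D$ has only one valley modulo $N$, then one of its
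  rotations is sorted, and Proposition~\ref{prop:RS} applies.

  Otherwise rotate $D$ so that $1$ is a valley. Then $N$ is not a valley,
  so there is a second inner valley. Let $m$ be the move at the first
  valley and $m'$ the move at the second. By
  Lemma~\ref{lem:diagramMoves}(b) and induction, there are invariant words
  $x$ and $y$ with $\Phi(x)=mD$ and $\Phi(y)=m'D$. Then
  \[
    \Phi(m'x)=m'mD=mm'D=\Phi(my),
  \]
  so $m'x=my$ by injectivity. Write $x=x_1x_2$ with $x_2$ of length $N-2$,
  and $y=y_1y_2$ with $y_1$ of length $2$. The last equality reads
  \[
    x_1\,m'(x_2)=m(y_1)\,y_2.
  \]
  Both $x_1$ and $m(y_1)$ are empty if $[1,2]$ is an arc of $D$, and both
  have length two if not. Hence $x_1=m(y_1)$. The word $w=y_1x_2$ thus has
  the signature of $D$ and satisfies $mw=x$. It is invariant by
  Lemma~\ref{lem:moves}, and $m\Phi(w)=mD$ implies $\Phi(w)=D$.
\end{proof}

\begin{remark}
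  The inverse is equally explicit. Apply moves at inner valleys to $D$
  until it is sorted, use the Robinson--Schensted correspondence to obtain
  a sorted word, and undo the moves on this word, inserting $\bar rr$
  wherever an arc was deleted. Both directions take $O(N^2)$ local steps.
\end{remark}

\begin{corollary}\label{cor:blocks}
  If $vu$ is invariant and $v$ has length $k$, then
  $\pr^k(vu)=u\up v\down$. Thus $\Phi$ carries promotion past $v$ to
  $\rot^k$.
\end{corollary}
\begin{proof}
  By (C2) we have $\pr^k(vu)=u'v'$ with $u'\sim u$, and
  $\pr^{N-k}(u'v')=v''u''$ with $v''\sim v'$. Theorem~\ref{thm:main} shows
  that $\pr^N$ is the identity, so $v''=v$. By (C3), $u'$ is highest and
  $v'$ is lowest.
\end{proof}

\section{Arbitrary highest weights}\label{sec:weights}

Next we determine which diagrams belong to a given tensor product of
irreducible representations.

A dominant weight can be written as
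\[
  \lambda=[\alpha,\beta]\coloneqq
  (\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1)
\]
with partitions $\alpha$ and $\beta$ such that
$\ell(\alpha)+\ell(\beta)\leq r$. Let $\alpha'$ be the conjugate partition,
and let
\[
  h_\alpha\coloneqq1\,2\cdots\alpha'_1\;\;1\,2\cdots\alpha'_2\;\cdots.
\]
The word $(h_\beta^\dagger)\up\,h_\alpha$ is highest of weight $\lambda$.
Its component $B(\lambda)$ is therefore the crystal of the irreducible
representation $V_\lambda$.

Fix a sequence $\blambda=(\lambda^1,\dots,\lambda^d)$ of dominant weights.
We assume that the sum of all their entries is zero, since otherwise there
are no invariants. Let $B(\blambda)$ be the set of concatenations
$u_1\cdots u_d$ with $u_i\in B(\lambda^i)$. The positions $1,\dots,N$ fall
into $d$ consecutive \defin{blocks}. The block of $[\alpha,\beta]$ has
$|\beta|$ signs $-$ followed by $|\alpha|$ signs $+$.

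Fill the Young diagram of $\alpha$ with distinct integers which increase
along rows and down columns. Read the columns from left to right, each from
bottom to top. We call any sequence obtained in this way an
\defin{$\alpha$-sequence}.

\begin{definition}
  A diagram of the above signature is \defin{$\blambda$-standard} if the
  following holds for each block, say of weight $[\alpha,\beta]$.
  \begin{enumerate}[(S1)]
  \item No arc is contained in the block.
  \item List the arcs $[a,b]$ that end in the block by increasing $b$. Then
    the numbers $-a$ form an $\alpha$-sequence.
  \item List the arcs $[a,b]$ that start in the block by decreasing $a$.
    Then the numbers $b$ form a $\beta$-sequence.
  \end{enumerate}
  We let $\mathcal D_r(\blambda)$ denote the set of $\blambda$-standard
  diagrams $D$ with $\cro(D)\leq r$.
\end{definition}

\begin{theorem}\label{thm:weights}
  The map $\Phi_r$ restricts to a bijection from the invariant words in
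  $B(\blambda)$ to $\mathcal D_r(\blambda)$. It carries promotion past the
  first tensor factor to rotation by the length of the first block.
\end{theorem}

\begin{remark}\label{rem:nested}
  Conditions (S1)--(S3) depend only on the pairs of partitions. Keeping
  these fixed, $\Phi_{r+1}^{-1}\circ\Phi_r$ is therefore an explicit
  injection from the invariant words for $\GL_r$ to those for $\GL_{r+1}$
  which commutes with promotion.
\end{remark}

For the proof we read off the component of a factor from the diagram.

\begin{lemma}\label{lem:plusFactor}
  Let $u$ be a factor of an invariant word $w$ consisting of unbarred
  letters, and let $\ell(\alpha)\leq r$. Then $u\sim h_\alpha$ if and only if
  the arcs of $\Phi(w)$ which end at the positions of $u$ satisfy
  {\upshape(S2)}.
\end{lemma}
\begin{proof}
  Apply $\pr$ once for each letter preceding $u$. By (C2) and
  Theorem~\ref{thm:main}, neither condition changes. So we may assume that
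  $u$ is a prefix of $w$. Then $u$ is highest, and $u\sim h_\alpha$ means
  $u=h_\alpha$.

  The first pass does not touch $u$ and preserves the order of the barred
  labels. By Proposition~\ref{prop:RS}, we have $u=h_\alpha$ if and only if
  the sequence in (S2) has as recording tableau the shape $\alpha$ filled
  with $1,2,\dots$ column by column. Inserting the $\alpha$-sequence of a
  tableau rebuilds that tableau column by column. Since the
  Robinson--Schensted correspondence is injective, the $\alpha$-sequences
  are exactly the sequences with this recording tableau.
\end{proof}

\begin{lemma}\label{lem:mixedFactor}
  Let $vu$ be a factor of an invariant word $w$, with
  $v\sim h_\beta^\dagger$, $u\sim h_\alpha$ and
  $\ell(\alpha)+\ell(\beta)\leq r$. Then $vu\in B([\alpha,\beta])$ if and only
  if no arc of $\Phi(w)$ is contained in the interval occupied by $vu$.
\end{lemma}
\begin{proof}
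  Begin the first pass by sorting $vu$. Afterwards no two of its letters can
  cancel each other in the first pass, and the arcs of the second pass
  contain base points. So the second condition says that no move cancels
  while $vu$ is sorted. By Lemma~\ref{lem:moves} this depends only on the
  component of $vu$, and we may assume that $vu$ is highest. Then
  $v=(h_\beta^\dagger)\up$, and $\bar\jmath$ occurs in $v$ exactly when
  $j>r-\ell(\beta)$.

  Let $x$ be the longest prefix of $u$ which is highest. By (C2) it is a
  prefix of $h_\alpha$. Its letters are at most
  $\ell(\alpha)\leq r-\ell(\beta)$, so they pass through $v$ without any
  change. If $x=u$, then $vu\in B([\alpha,\beta])$ and nothing cancels.

  If $x\neq u$, then $vu$ is a highest word other than $vh_\alpha$, so it is
  not in $B([\alpha,\beta])$. Let $j$ be the letter following $x$. The weight
  of $vxj$ is dominant and that of $xj$ is not. Hence $j\geq2$ and
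  $\wt(v)_j<\wt(v)_{j-1}\leq0$, so $\bar\jmath$ occurs in $v$. The letter $j$
  moves left until it meets a $\bar\jmath$. If $j=r$, they cancel. If $j<r$,
  it continues as $j+1$. The prefix of $v$ ending in this $\bar\jmath$ has a
  dominant weight with negative $j$-th entry, so there is a letter
  $\overline{j+1}$ further to the left. Repeating the argument, we reach a
  cancellation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
  Let $vu$ be the factor of an invariant word in a block of weight
  $[\alpha,\beta]$, with $v$ barred and $u$ unbarred. By
  Lemma~\ref{lem:plusFactor} and its mirror image, (S2) and (S3) are
  equivalent to $u\sim h_\alpha$ and $v\sim h_\beta^\dagger$. By (C2) these
  conditions are necessary for $vu\in B([\alpha,\beta])$. When they hold,
  Lemma~\ref{lem:mixedFactor} shows that $vu\in B([\alpha,\beta])$ is
  equivalent to (S1). Now apply Theorem~\ref{thm:main} and
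  Corollary~\ref{cor:blocks}.
\end{proof}

\begin{example}
  Let $r\geq2$ and let all $\lambda^i$ equal $(1,0,\dots,0,-1)$, so that each
  factor is $\mathfrak{sl}_r$. Only (S1) is a restriction, and the standard
  diagrams are the derangements in $\symS_d$. A crossing is now a sequence
  $i_1<\dots<i_k\leq\tilde\sigma(i_1)<\dots<\tilde\sigma(i_k)$. For $r=2$ and
  $d=4$, the derangements without a $3$-crossing are $[2,3,4,1]$,
  $[2,1,4,3]$ and $[4,3,2,1]$.
\end{example}

\begin{remark}
  An invariant of $\SL_r$ becomes an invariant of $\GL_r$ after inserting
  powers of the determinant, and these rotate with the other factors. For
  standard Young tableaux of rectangular shape with $r$ rows, one inserts
  $\det^{-1}$ after every $r$ factors $V$. Theorem~\ref{thm:weights} then
  realizes the $r$-th power of Sch\"utzenberger's promotion as a rotation of
  a single set of diagrams. It does not do so for promotion itself.
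\end{remark}

\section{A basis of invariant tensors}\label{sec:basis}

We now show that the standard diagrams, read as contractions, form a basis.
Removing large crossings by antisymmetrization goes back to the symplectic
case of M.~Rubey \& B.~Westbury~\cite{RW}. Closely related crossings were
used as leading terms of minors by D.~Soll \& V.~Welker~\cite{SW}, see also
M.~Rubey \& C.~Stump~\cite{RS}. We combine this idea with the Garnir
relations.

For a diagram $D$, let $\theta_D$ be the tensor which has the canonical
element of $V^*\otimes V$ in the two positions of each chord. Divide the
positions with sign $+$ in a block of weight $[\alpha,\beta]$, from left to
right, into intervals of sizes $\alpha'_1,\alpha'_2,\dots$. Divide those with
sign $-$, from right to left, into intervals of sizes
$\beta'_1,\beta'_2,\dots$. We call these intervals \defin{columns}.

Taking the exterior product in each column maps the block onto a tensor
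product of exterior powers of $V^*$ and $V$. This product has highest weight
$\lambda=[\alpha,\beta]$, so it has a surjection onto $V_\lambda$, unique up to
a scalar. Fix one for each $\lambda$, let $\Pi_\lambda$ be the composite, and
put
\[
  [D]\coloneqq(\Pi_{\lambda^1}\otimes\dots\otimes\Pi_{\lambda^d})(\theta_D).
\]

\begin{theorem}\label{thm:basis}
  The tensors $[D]$ with $D\in\mathcal D_r(\blambda)$ form a basis of
  $(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^d})^{\GL_r}$. Moving the first
  tensor factor to the end sends $[\Phi_r(w)]$ to $[\Phi_r(w')]$, where $w'$
  is the promotion of $w\in B(\blambda)$ past the first factor.
\end{theorem}

We need three relations.

\begin{lemma}\label{lem:relations}
  Let $D$ be a diagram whose signature is that of $B(\blambda)$.
  \begin{enumerate}[\upshape(a)]
  \item Permuting the endpoints within a column multiplies $[D]$ by the sign
    of the permutation.
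  \item If an arc is contained in a block, then $[D]=0$.
  \item Let $[a_1,b_1],\dots,[a_k,b_k]$ be a crossing. For $\rho\in\symS_k$,
    let $D_\rho$ be the diagram in which $a_i$ is instead joined to
    $b_{\rho(i)}$ modulo $N$. Suppose that $k>r$, or that all the ends or all
    the starts lie in two adjacent columns of one block, each of size less
    than $k$. Then
    \begin{equation}\label{eq:garnir}
      \sum_{\rho\in\symS_k}\sgn(\rho)\,[D_\rho]=0.
    \end{equation}
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (a) is clear. Part (b) holds because $[\alpha,\beta]$ is not a weight
  of a tensor product of $|\alpha|+|\beta|-2$ factors $V$ and $V^*$.

  In (c), the $k$ arcs are distinct modulo $N$, since $a_k<b_1<a_1+N$. The
  tensor $\sum_\rho\sgn(\rho)\theta_{D_\rho}$ is antisymmetric in the $k$
  ends and in the $k$ starts. It vanishes if $k>r$. Suppose that the ends lie
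  in two adjacent columns of sizes $c,c'<k$. On these columns $\Pi_\lambda$
  factors through the constituent of
  $\bigwedge^{c}V\otimes\bigwedge^{c'}V$ of highest weight, because the other
  constituents cannot produce the weight $\lambda$. This constituent has
  fewer than $k$ rows, so it does not occur in
  $\bigwedge^kV\otimes V^{\otimes(c+c'-k)}$. The case of the starts is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
  The second assertion follows from the definition of $[D]$ and
  Theorem~\ref{thm:weights}. By the same theorem, $|\mathcal D_r(\blambda)|$
  is the dimension of the space of invariants. By the first fundamental
  theorem of invariant theory and complete reducibility, this space is
  spanned by the $[D]$ for all diagrams $D$. It remains to show that each
  $[D]$ lies in the span of those indexed by $\mathcal D_r(\blambda)$.

  Number the columns consecutively along $\setZ$, and let $\kappa(x)$ be the
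  number of the column containing $x$. Let $\omega(D)$ be the number of arcs
  containing $\frac12$, and let
  \[
    S(D)\coloneqq\sum_{[a,b]\in D,\ 1\leq a\leq N}
    \big(\kappa(b)-\kappa(a)\big)^2.
  \]
  We use induction on the pair $(\omega(D),-S(D))$, ordered
  lexicographically.

  Permuting endpoints within columns does not change this pair. By
  Lemma~\ref{lem:relations}(a) we may assume that $D$ minimizes
  $\sum(b-a)^2$, summed over one period, among the diagrams obtained in this
  way. Then two arcs which end in the same column are never nested, since
  exchanging their ends would lower the sum. The same holds for two arcs
  which start in the same column. By Lemma~\ref{lem:relations}(b) we may also
  assume (S1).

  Suppose that $D\notin\mathcal D_r(\blambda)$. We claim that $D$ has a
  crossing as in Lemma~\ref{lem:relations}(c). This is clear if $\cro(D)>r$.
  If (S2) fails, write the numbers $-a$ into the shape $\alpha$ in reading
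  order. The resulting filling $T$ increases down the columns, so
  $T_{i,j}>T_{i,j+1}$ for some $i$ and $j$. Then
  \[
    T_{\alpha'_j,j}>\dots>T_{i,j}>T_{i,j+1}>\dots>T_{1,j+1}.
  \]
  These entries describe a crossing of $\alpha'_j+1$ arcs which end in two
  adjacent columns, of sizes $\alpha'_j$ and $\alpha'_{j+1}$. The case of
  (S3) is symmetric.

  Consider the terms of \eqref{eq:garnir} for this crossing. We have
  $a_i<b_{\rho(i)}$ for all $i$, and the total number of base points in the
  intervals $[a_i,b_{\rho(i)}]$ does not depend on $\rho$. If one of these
  intervals is longer than $N$, then the corresponding arc of $D_\rho$ is
  shorter by $N$, and so $\omega(D_\rho)<\omega(D)$.

  Otherwise $\omega(D_\rho)=\omega(D)$. Both $\kappa(a_i)$ and $\kappa(b_i)$
  increase weakly with $i$, so $S(D_\rho)\geq S(D)$ by the rearrangement
  inequality. Equality holds only if $\rho=\rho_1\rho_2$, where $\rho_1$
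  preserves the function $i\mapsto\kappa(b_i)$ and $\rho_2$ preserves
  $i\mapsto\kappa(a_i)$. In that case $\sgn(\rho)[D_\rho]=[D]$ by
  Lemma~\ref{lem:relations}(a).

  Thus \eqref{eq:garnir} expresses a positive multiple of $[D]$ in terms of
  diagrams to which the induction hypothesis applies.
\end{proof}

For $\GL_r$, this proves the theorem of~\cite{Westbury} on promotion and the
long cycle with an explicit basis, and without using canonical bases.

\section{Permutations and a rotation invariant shape}\label{sec:permutations}

In this last section we return to the two existence results
of~\cite{APRU}. As there, the rotation of $\sigma\in\symS_n$ is given by
$(\rot\sigma)(i)=\sigma(i+1)-1$ modulo $n$.

\subsection{Alternating tableaux}

An alternating tableau in $\Alt{r}{n}$ is the sequence of prefix weights of
an invariant word of signature $(+-)^n$. Since $\gl_r=V\otimes V^*$, its
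promotion is promotion past the first two letters. The diagrams of this
signature correspond to permutations: the diagram of $\sigma$ has the arcs
$[2i,2\tilde\sigma(i)-1]$. Its crossings are the sequences
\eqref{eq:permCrossing}, and rotating it twice gives the diagram of
$\rot\sigma$. Theorem~\ref{thm:main} and Corollary~\ref{cor:blocks} therefore
specialize as follows.

\begin{corollary}\label{cor:alternating}
  For all $r,n\geq1$, the sorting map is a bijection
  \[
    \Phi_r\colon\Alt{r}{n}\to\{\sigma\in\symS_n:\cro(\sigma)\leq r\}
  \]
  which intertwines promotion and rotation. In particular,
  $\Phi_{r+1}^{-1}\circ\Phi_r$ is an injection
  $\Alt{r}{n}\to\Alt{r+1}{n}$ which commutes with promotion.
\end{corollary}

\begin{example}
  The words in Examples~\ref{ex:running} and~\ref{ex:running2} give
  $[4,3,1,2]$ and its rotation $[2,4,1,3]$. The image of a word depends on
  the rank: for $r=1,2,3$, the word $1\,\bar1\,1\,\bar1\,1\,\bar1$ is sent to
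  $[2,3,1]$, $[3,1,2]$ and $[1,2,3]$, respectively.
\end{example}

\subsection{The statistic}

Let $\xi=e^{2\pi\ii/n}$ and $X=\diag(\xi,\xi^2,\dots,\xi^n)$. For
$p\in\setC^n$ and $h\in\setC$, let $Y(p,h)$ be the matrix with entries
\[
  Y_{jj}=p_j,\qquad Y_{jk}=\frac{h}{\xi^j-\xi^k}\quad(j\neq k).
\]
Let $f^\lambda(q)=\sum_{T\in\SYT(\lambda)}q^{\operatorname{maj}(T)}$ be the
fake degree polynomial. The \defin{content} of the box in row $i$ and column
$j$ is $j-i$, and a partition is determined by the multiset of its contents.

\begin{theorem}\label{thm:statistic}
  For real $\tau\geq0$ put $h=\tau e^{\ii}$. For each $\sigma\in\symS_n$
  there is a unique continuous family of matrices
  $Y_\sigma(\tau)=Y(p(\tau),h)$ such that
  \[
    p_j(0)=\xi^{-\sigma(j)}\qquad\text{and}\qquad
    \det\big(yI-Y_\sigma(\tau)\big)=y^n-1\quad\text{for all }\tau.
  \]
  As $\tau\to\infty$, the eigenvalues of $h^{-1}XY_\sigma(\tau)$ converge to
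  the contents of a partition $\st(\sigma)$ of $n$. We have
  $\st\circ\rot=\st$, and for all $\lambda\vdash n$ and $k\in\setZ$,
  \begin{equation}\label{eq:csp}
    \#\{\sigma\in\symS_n:\st(\sigma)=\lambda,\ \rot^k\sigma=\sigma\}
    =f^\lambda(\xi^k)^2.
  \end{equation}
  Thus $\st$ is equidistributed with the Robinson--Schensted shape, and the
  triple $\big(\st^{-1}(\lambda),\langle\rot\rangle,f^\lambda(q)^2\big)$
  exhibits the cyclic sieving phenomenon of\/~\cite{RSW}.
\end{theorem}

\begin{example}
  For $n=2$ we have $p_2=-p_1=\pm\sqrt{1+h^2/4}$, with the upper sign for the
  identity. The eigenvalues of $XY$ are $p_2+h/2$ and $p_2-h/2$. After
  division by $h$ they tend to $1,0$ for the identity and to $0,-1$ for the
  transposition. Hence $\st([1,2])=(2)$ and $\st([2,1])=(1,1)$.
\end{example}

The definition is modeled on the Calogero--Moser cells of C.~Bonnaf\'e \&
R.~Rouquier~\cite{BR}. For real eigenvalues in place of roots of unity,
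A.~Brochier, I.~Gordon \& N.~White~\cite{BGW} showed that these cells are
given by the Robinson--Schensted correspondence. K.~Purbhoo~\cite{Purbhoo}
used cyclically symmetric fibres of the Wronski map in a similar way to study
promotion.

The \defin{Calogero--Moser space} $\CM_n$ consists of the pairs $(A,B)$ of
complex $n\times n$ matrices such that $AB-BA+I$ has rank one, up to
simultaneous conjugation. The group $\setC^*$ acts by
$z\cdot(A,B)=(z^{-1}A,zB)$. Let
$\Upsilon\colon\CM_n\to\setC^n/\symS_n\times\setC^n/\symS_n$ send a pair to
its two spectra. We use the following results of G.~Wilson, P.~Etingof \&
V.~Ginzburg, and M.~Finkelberg \& V.~Ginzburg.

\begin{theorem}[\cite{Wilson,EG,FG}]\label{thm:CM}
  The space $\CM_n$ is a smooth affine variety of dimension $2n$, and
  $\Upsilon$ is finite. The fibre over $(0,0)$ consists of one
  $\setC^*$-fixed point $x_\lambda$ for each $\lambda\vdash n$. At $x_\lambda$
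  the eigenvalues of $AB$ are the contents of $\lambda$. The character of
  $\setC^*$ on the local ring of the scheme-theoretic fibre at $x_\lambda$ is
  $f^\lambda(q)f^\lambda(q^{-1})$.
\end{theorem}

The eigenvalues are obtained from the explicit matrices in
\cite[Sec.~6]{Wilson}, see also \cite[Sec.~6]{Prz}. Conventions may differ by
conjugation of $\lambda$, which does not change
$f^\lambda(q)f^\lambda(q^{-1})$.

\begin{proof}[Proof of Theorem~\ref{thm:statistic}]
  \textbf{The paths.} Let $Z$ be the variety of pairs $(p,h)$ for which
  $Y(p,h)$ has characteristic polynomial $y^n-1$. It is defined over
  $\setQ(\xi)$ by $n$ equations, whose parts of top degree in $p$ are the
  elementary symmetric polynomials. Hence the projection from $Z$ to the
  $h$-line is finite. Over $h=0$ lie the $n!$ points $p_j=\xi^{-\sigma(j)}$,
  where the Jacobian determinant with respect to $p$ is a non-zero
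  Vandermonde determinant.

  The values of $h$ for which this Jacobian vanishes somewhere in the fibre
  thus form a proper closed subset $\Delta$ of the line, defined over
  $\setQ(\xi)$. So $\Delta$ is a finite set of non-zero algebraic numbers, and
  the projection is a covering over its complement. For $\tau>0$ the number
  $h=\tau e^{\ii}$ is transcendental, because $h/\bar h=e^{2\ii}$ is so by the
  Hermite--Lindemann theorem. Our ray therefore avoids $\Delta$, and lifts
  uniquely from each starting point. For each $\tau$, the $n!$ matrices
  $Y_\sigma(\tau)$ have distinct diagonals.

  \textbf{The limit.} For $\tau>0$, all entries of
  $h^{-1}(XY_\sigma-Y_\sigma X)+I$ equal $1$. Thus
  \[
    c_\sigma(\tau)\coloneqq
    \big(\tau^{-1/2}X,\ \tau^{1/2}h^{-1}Y_\sigma(\tau)\big)
  \]
  is a point of $\CM_n$. These $n!$ points are distinct, since only diagonal
  matrices commute with $X$. They have a common image $b(\tau)$ under
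  $\Upsilon$, which is fixed by $\xi\in\setC^*$ and tends to $(0,0)$.

  A finite map between smooth varieties of equal dimension is flat. By
  Theorem~\ref{thm:CM}, $\Upsilon$ has degree
  $\sum_\lambda f^\lambda(1)^2=n!$. So the points $c_\sigma(\tau)$ make up the
  whole fibre over $b(\tau)$, and this fibre is reduced. As $\Upsilon$ is
  proper, the preimage of a small $\xi$-stable neighbourhood $U$ of $(0,0)$ is
  a disjoint union of $\xi$-stable open sets $U_\lambda\ni x_\lambda$, which
  shrink to the points $x_\lambda$ as $U$ shrinks. Each path $c_\sigma$
  eventually stays in one $U_\lambda$, and converges to $x_\lambda$. The
  product of its two matrices is $h^{-1}XY_\sigma(\tau)$, so the eigenvalues
  converge as claimed, with $\st(\sigma)=\lambda$.

  \textbf{Rotation.} Take indices modulo $n$, and let
  $Y'_{jk}=\xi\,(Y_\sigma)_{j+1,k+1}$. This matrix has the off-diagonal
  entries $h/(\xi^j-\xi^k)$ and the characteristic polynomial $y^n-1$. At
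  $\tau=0$ its diagonal entries are $\xi^{1-\sigma(j+1)}$. By uniqueness
  $Y'=Y_{\rot\sigma}$. The same shift of indices turns $\xi^{-1}X$ into $X$,
  so
  \[
    c_{\rot\sigma}(\tau)=\xi\cdot c_\sigma(\tau).
  \]
  Since $\xi$ fixes every $x_\lambda$, we obtain $\st\circ\rot=\st$.

  \textbf{The character.} By flatness, the direct image of the structure sheaf
  of $U_\lambda$ is a vector bundle on $U$, equivariant for the cyclic group
  generated by $\xi$. The trace of $\xi^k$ on its fibre at $b(\tau)$ is
  continuous in $\tau$ and takes finitely many values. So for large $\tau$ it
  equals the trace at $(0,0)$. At $b(\tau)$ the fibre is the space of functions
  on $\st^{-1}(\lambda)$, and the trace is the left hand side of
  \eqref{eq:csp}. At $(0,0)$ the trace is
  $f^\lambda(\xi^k)f^\lambda(\xi^{-k})$. By T.~Springer's
  theorem~\cite{Springer}, $f^\lambda(\xi^k)$ is a character value of
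  $\symS_n$, and hence real. This proves \eqref{eq:csp}.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:statistic} shows without any estimate that
  $f^\lambda(q)^2$ is a cyclic sieving polynomial. We do not know a
  combinatorial rule for $\st$, and we do not claim that $\st(\sigma)$ has
  $\cro(\sigma)$ rows, although the two numbers are equidistributed. Nor do we
  construct the cyclic actions on general skew tableaux whose existence is
  proved in~\cite{APRU}.
\end{remark}

\end{document}
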